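\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Det}{\mathcal D}
\newcommand{\dd}{\,d}

\title{\bfseries Cubes Maximize Spanning Trees in High-Dimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of spanning trees of a connected induced subgraph of $\Z^d$ with $n^d$ vertices. There is an absolute constant $K$ such that, for every $d>K$ and every $n$, the cube is the unique maximizer up to translation. This proves a conjecture of Zhang in all but finitely many dimensions. The conclusion survives multiplication by any fixed connected graph. It is also quantitative: each missing edge lowers the logarithmic count by at least $(1-O(d^{-1/2}))/d$, which is asymptotically optimal. The proof couples the random walk on the set with walks on boxes, and pays for the coupling error with surplus convex corners. For boxes we obtain the exact result in every dimension. Balancing in the logarithmic majorization order raises the logarithmic count by at least an explicit constant $c_d$ per added edge, and $c_d$ cannot be increased.
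\end{abstract}

\section{Introduction}

For a finite connected graph $G$, write $\tau(G)$ for its spanning-tree count. A finite set $S\subset\Z^d$ is identified with the subgraph it induces. The box with sides $\mathbf n=(n_1,\ldots,n_d)$ is the product of paths $P_{\mathbf n}=P_{n_1}\square\cdots\square P_{n_d}$.

Zhang~\cite[Theorem~3.2]{Zproduct} proved that $\tau(H\square P_{\mathbf n})\le\tau(H\square P_{\mathbf m})$ for every connected graph $H$ whenever $\mathbf n$ \emph{log-majorizes} $\mathbf m$, meaning that $(\log n_i)_i$ majorizes $(\log m_i)_i$. In particular, the cube beats every other box of volume $n^d$. That theorem treats only products, and it gives only the sign of the gain. Zhang conjectured that for $d\ge3$ the cube beats every connected set of $n^d$ lattice points~\cite[Conjecture~6.1]{Zproduct}. He also asked whether the gain for boxes is at least a constant $c_d>0$ times the decrease in surface area~\cite[Section~6]{Zproduct}.

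We prove the conjecture in all sufficiently high dimensions, for every $n$. We answer the question in all dimensions, with the best constant.

The box theorem rests on an ordering of heat traces at every time. No such ordering should be expected for general sets: in the continuum, the ball has a larger Neumann spectral gap than the cube~\cite{Weinberger}. We instead compare the traces up to an error. Near each vertex $v$, we replace $S$ by the box spanned by the maximal segments of $S$ through $v$. The resulting approximation exceeds the trace of the cube, up to a small correction, by about $2t$ per missing edge and $t^2$ per surplus convex corner. The replacement costs $O(t^3)$ per reentrant corner. Euler's formula relates the two kinds of corner. In high dimension the determinant is governed by times $t$ of order $1/d$, so the gain dominates.

\subsection{Our Contributions}

There are two main results.

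\begin{enumerate}
\item[(1)] \emph{Cube maximality among arbitrary sets} (Theorem~\ref{thm:cube} and Corollary~\ref{cor:cube}). For $d>K$, every $n$, and every connected $H$, the cube uniquely maximizes $\tau(H\square S)$ over connected $S\subset\Z^d$ with $|S|=n^d$. The loss is linear in the edge deficit, with an asymptotically optimal coefficient. In every dimension, the cube also maximizes $\det(\mu\mathrm{Id}+L_S)$ once $\mu>K$, uniformly in $n$.
\item[(2)] \emph{Sharp balancing of boxes} (Theorem~\ref{thm:box}). For every $d\ge2$ and every connected $H$, we determine the largest coefficient with which the gain under logarithmic majorization dominates the gain in edges.
\end{enumerate}

We do not compute $K$, and we do not settle the conjecture for $3\le d\le K$.

\subsection{Related Work}

\paragraph{Relation to earlier work.}
Procaccia and Tucker-Foltz~\cite{PTF} recorded the planar conjecture, and Tapp~\cite{Tapp} bounded planar tree counts in terms of area and boundary. Zhang~\cite{Zplanar} settled the planar problem and classified the maximizers at every cardinality. His proof uses planar duality. To our knowledge, no dimension $d\ge3$ was previously settled. The case $d=2$, $\mu=0$ of Theorem~\ref{thm:box}, with coefficient $\arsinh(1)$, is also due to Zhang; see~\cite[Theorem~4.1]{Zproduct}. Francesconi and Rowlett~\cite{FR} treat zeta-regularized determinants of Euclidean boxes.

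From~\cite{Zproduct} we take the heat-trace formulation and, in Section~\ref{sec:box}, the log-convex interpolation of path traces. Approximating a heat kernel by that of a local model domain goes back to Kac~\cite{Kac}. Our isoperimetric inputs are the inequalities of Loomis and Whitney~\cite{LW} and Han~\cite{Han}. Ellis, Friedgut, Kindler, and Yehudayoff~\cite{EFKY} use entropy to prove stability for the lattice edge-isoperimetric inequality. Lemmas~\ref{lem:runs} and~\ref{lem:stability} are elementary statements in the same spirit.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the spectral identities and one-dimensional estimates. Section~\ref{sec:cube} proves cube maximality, and Section~\ref{sec:box} proves the sharp inequality for boxes. Section~\ref{sec:end} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. In particular, they never depend on $d$, $n$, $\mu$, or $S$.

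\subsection{Determinants and heat traces}

Let $G$ be connected, with combinatorial Laplacian $L_G$. For $\mu\ge0$, let $\Det_\mu(G)$ be the product of $\mu+\lambda$ over the positive eigenvalues $\lambda$ of $L_G$. Thus $\Det_0(G)=|V(G)|\,\tau(G)$ by the Matrix--Tree Theorem, and $\mu\Det_\mu(G)=\det(\mu\mathrm{Id}+L_G)$. Put $Z_G(t)=\Tr e^{-tL_G}$.

If $G$ and $G'$ are connected and have equally many vertices, Frullani's integral gives
\begin{equation}\label{eq:frullani}
 \log\frac{\Det_\mu(G')}{\Det_\mu(G)}
 =\int_0^\infty e^{-\mu t}\bigl(Z_G(t)-Z_{G'}(t)\bigr)\frac{dt}t .
\end{equation}
Eigenvalues add under Cartesian products. Hence, for connected $H$,
\begin{equation}\label{eq:factor}
 \frac{\tau(H\square G')}{\tau(H\square G)}
 =\prod_{\mu\in\Spec L_H}\frac{\Det_\mu(G')}{\Det_\mu(G)} ,
\end{equation}
where the spectrum is counted with multiplicity.

\subsection{One-dimensional kernels}

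Let $p_t(x)=e^{-2t}I_{|x|}(2t)$, with $I_\nu$ the modified Bessel function. On $\Z$, this is the law at time $t$ of the walk that jumps at rate one in each direction. It decreases in $|x|$, and $p_t(0)\asymp(1+t)^{-1/2}$. We have
\begin{equation}\label{eq:tail}
 a:=\sum_{x\text{ odd}}p_t(x)=\frac{1-e^{-4t}}2,
 \qquad
 \sum_{x\ge m}p_t(x)\le\frac{t^m}{m!}\quad(m\ge1).
\end{equation}

Let $k_t^\ell$ be the heat kernel of $P_\ell$. For a vertex in position $x$ from one end and $x'=\ell+1-x$ from the other, the method of images gives
\begin{equation}\label{eq:images}
 k_t^\ell(x,x)=\sum_{m\in\Z}p_t(2m\ell)
 +\sum_{m\ge0}\bigl[p_t(2x-1+2m\ell)+p_t(2x'-1+2m\ell)\bigr].
\end{equation}

\begin{lemma}\label{lem:kernel}
We have $k_t^\ell(x,x)\ge\max\{1/\ell,p_t(0)\}$ and $k_t^\ell(x,y)\le1/\ell+t^{-1/2}$. If $\ell\ge2$, then also $k_t^\ell(x,y)\le(3+e^{-4t})/4$.
\end{lemma}

\begin{proof}
The lower bounds come from the constant eigenfunction and from \eqref{eq:images}. By Cauchy--Schwarz, it suffices to prove the upper bounds for $x=y$. The $j$th positive eigenvalue is at least $4j^2/\ell^2$, and its normalized eigenfunction has square at most $2/\ell$. Summing over $j$ gives the first upper bound. For $\ell\ge2$, the spectral measure at $x$ lies in $[0,4]$ and has mean $\deg x\ge1$. Integrating $e^{-t\lambda}\le1-\frac\lambda4(1-e^{-4t})$ gives the second.
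\end{proof}

Now fix $n\ge2$ and define
\[
 b=\sum_{m\in\Z}p_t(2mn),\qquad
 q(x)=\sum_{m\ge0}p_t(2x-1+2mn)\quad(1\le x\le n),
\]
with $q(x)=0$ for $x>n$. Then $q$ is nonincreasing, $q(1)\le b$, and $2\sum_xq(x)=a$. By \eqref{eq:images}, $Z_{P_n}(t)=nb+a$.

\begin{lemma}\label{lem:early}
For $0<t\le n/10$,
\[
 a+b\le e^{-c\min\{t^2,1\}},\qquad
 b\le2t^{-1/2},\qquad
 \sum_{x>n}p_t(x)\le Cn^{-3}\min\{t^3,1\}.
\]
\end{lemma}

\begin{proof}
The quantity $1-a-b$ is the probability that the walk is at an even point outside $2n\Z$. For $t\le1$ it is at least $p_t(2)\ge ct^2$. For $1\le t\le n/10$, Chebyshev's inequality and $p_t(0)\le p_1(0)<1/3$ show that it is at least $\frac12-\frac13-\frac{2t}{4n^2}>\frac1{10}$. The second bound follows from $b\le k_t^n(1,1)$ and Lemma~\ref{lem:kernel}. The third follows from \eqref{eq:tail}, since $t^{n+1}/(n+1)!\le Ct^3(e/10)^n$.
\end{proof}

\section{Cube Maximality among Induced Subgraphs}\label{sec:cube}

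Let $Q=\{1,\ldots,n\}^d$ and $N=n^d$. For a set $S$ of $N$ lattice points, the \emph{edge deficit} is
\[
 \delta(S)=|E(Q)|-|E(S)|.
\]

\begin{theorem}[Cube maximality]\label{thm:cube}
There is an absolute constant $K$ with the following property. Let $d,n\ge2$ and $\mu\ge0$ satisfy $d+\mu>K$. If $S\subset\Z^d$ is connected, has $n^d$ vertices, and is not a translate of $Q$, then $\delta(S)\ge1$ and
\[
 \log\frac{\Det_\mu(Q)}{\Det_\mu(S)}
 \ge\left(1-\sqrt{\frac K{d+\mu}}\,\right)\frac{2\,\delta(S)}{2d+\mu}.
\]
\end{theorem}

\begin{corollary}\label{cor:cube}
Let $d>K$ and $n\ge1$, and let $H$ be a finite connected graph. Every connected $S\subset\Z^d$ with $|S|=n^d$ satisfies
\[
 \tau(H\square S)\le\tau(H\square P_n^{\square d}),
\]
with equality only when $S$ is a translate of $Q$.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Otherwise apply Theorem~\ref{thm:cube} to each factor of \eqref{eq:factor}.
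\end{proof}

For the rest of this section, fix $d,n\ge2$ and $S$ with $|S|=N$, and write $\delta=\delta(S)$.

\subsection{Runs and corners}

An \emph{$i$-run} is a maximal segment of $S$ parallel to $e_i$. Let $\ell_i(v)$ be the number of vertices in the $i$-run through $v$. Let $B(v)$ be the box containing $v$ whose axis-parallel segments through $v$ are these $d$ runs. The total number of runs is $dN-|E(S)|=dn^{d-1}+\delta$.

For $J\subset\{1,\ldots,d\}$, a \emph{$J$-section} is a nonempty intersection of $S$ with a translate of $\Z^J$. Let $\pi_J$ count the $J$-sections. Iterating the Loomis--Whitney inequality gives $\prod_{|J|=k}\pi_J\ge N^{\binom{d-1}k}$. By the AM--GM inequality,
\begin{equation}\label{eq:LW}
 \sum_{|J|=k}\pi_J\ge\binom dk n^{d-k}.
\end{equation}
Let $g$ be the number of gaps between consecutive runs on a common line. Then
\begin{equation}\label{eq:gaps}
 \delta-g=\sum_i\pi_{\{i\}}-dn^{d-1}\ge0 .
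\end{equation}

A \emph{corner} consists of a vertex $v\in S$, indices $i<j$, and signs $\epsilon,\epsilon'$ such that $v+\epsilon e_i\notin S$ and $v+\epsilon'e_j\notin S$. Every two-dimensional section has a corner for each of the four sign pairs. The \emph{surplus}
\[
 X=\#\{\text{corners}\}-4\sum_{|J|=2}\pi_J
\]
is therefore nonnegative. A unit lattice square is \emph{reentrant} if exactly three of its vertices lie in $S$. Let $R$ count the reentrant squares.

\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item[(a)] At most $C\delta$ runs have length at most $n/2$. The runs of length different from $n$ have total length at most $Cn^3\delta$.
\item[(b)] If $\delta=0$, then $S$ is a translate of $Q$.
\item[(c)] $R\le X+4d\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be uniform on $S$, and let $\mathsf H$ denote entropy. The chain rule gives Han's inequality
\begin{equation}\label{eq:han}
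 \log N=\sum_i\mathsf H(V_i\mid V_j,\ j<i)
 \ge\sum_i\mathsf H(V_i\mid V_j,\ j\ne i)
 \ge\sum_i\E\log\ell_i(V).
\end{equation}
Summing over runs, we get $\sum\ell\log(\ell/n)\le0$ and $\sum\ell=dN$. With $\varphi(x)=1-x+x\log x\ge0$, it follows that
\[
 \sum_{\text{runs}}\varphi(\ell/n)\le\delta .
\]
Part (a) follows, because $\varphi(x)\ge c(x-1)^2$ for $x\le2$ and $\varphi(x)\ge cx$ for $x\ge2$.

If $\delta=0$, every run has length $n$, so \eqref{eq:han} is an equality for every ordering of the coordinates. Each $V_i$ is then independent of the other coordinates. Thus $S$ is a product set whose runs all have length $n$, which proves (b).

For (c), fix a two-dimensional section and call one of its directions horizontal. Let $\chi$ be its number of vertices, minus its number of edges, plus its number of full unit squares. Counting the contribution of each unit square gives the standard identity~\cite{Gray}
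\[
 \#\{\text{corners}\}-\#\{\text{reentrant squares}\}=4\chi .
\]
Also, $\chi$ equals the number of horizontal runs minus the number of overlapping pairs of runs in consecutive rows. Two nonempty rows with $1+g_1$ and $1+g_2$ runs have at most $1+g_1+g_2$ overlapping pairs. Hence $\chi\ge1-g'$, where $g'$ counts the horizontal gaps of the section. Now sum over all sections. Each gap lies in $d-1$ of them, and $g\le\delta$.
\end{proof}

Reentrant squares record how $B(v)$ changes along edges. Fix $s=\pm e_i$, and call $\langle y,s\rangle$ the \emph{height} of $y$. For $y\in S$, let $\phi_s(y)$ be the greatest height on the $i$-run through $y$.

Suppose that $y,y'\in S$ are adjacent and $\phi_s(y)\ne\phi_s(y')$. Then the edge $yy'$ is not parallel to $s$. We call $(y,y',s)$ a \emph{mismatch of depth}
\[
 m=\min\{\phi_s(y),\phi_s(y')\}-\langle y,s\rangle\ge0 .
\]
The unit square with vertices $y+ms$, $y'+ms$, $y+(m+1)s$, $y'+(m+1)s$ is reentrant. A reentrant square contains two edges of $S$, each with two orientations, and the edge determines $s$. Therefore
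\begin{equation}\label{eq:mismatch}
 \text{for each $m\ge0$, there are at most $4R$ mismatches of depth $m$.}
\end{equation}

\begin{lemma}\label{lem:stability}
For some translate $Q'$ of $Q$, the set $U=\{v\in S:B(v)=Q'\}$ satisfies $N-|U|\le Cn^3(R+\delta)$.
\end{lemma}

\begin{proof}
For each translate $B$ of $Q$, let $U_B=\{v\in S:B(v)=B\}\subset B$. These sets are disjoint. By Lemma~\ref{lem:runs}(a), they cover all but $M\le Cn^3\delta$ vertices of $S$.

If $v\in U_B$ is adjacent to $v'\in B\setminus U_B$, then $v'\in S$ and $B(v')\ne B(v)$. So $(v,v')$ belongs to a mismatch of depth less than $n$. By \eqref{eq:mismatch}, there are at most $4nR$ such pairs over all $B$.

The spectral gap of $Q$ is at least $4/n^2$, so $U_B$ contributes at least $4n^{-2}|U_B|(N-|U_B|)/N$ pairs. Taking $U$ to be a largest $U_B$ gives $(N-|U|)(1-M/N)\le n^3R$. Hence $N-|U|\le n^3R+M$.
\end{proof}

\subsection{The product approximation}

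Let $x_i^+(v)$ and $x_i^-(v)$ be the positions of $v$ in its $i$-run, counted from the two ends starting at $1$. Let $k_i(v)$ be the diagonal heat kernel of that run at $v$, at time $t$. Define
\[
 w_i(v)=b+q(x_i^+(v))+q(x_i^-(v)),\qquad
 W(v)=\prod_{i=1}^d\min\{w_i(v),k_i(v)\}.
\]
Note that $w_i(v)\le b+2q(1)\le\min\{a+b,3b\}$. By \eqref{eq:images}, $w_i(v)\le k_i(v)$ when $\ell_i(v)\le n$, and in general
\begin{equation}\label{eq:long}
 w_i(v)-k_i(v)\le4\sum_{x>n}p_t(x).
\end{equation}

We measure errors by
\[
 \varepsilon(t)=
 \begin{cases}
 \bigl(t^3+\min\{t^2,t/d\}\bigr)e^{-\kappa dt^2},&t\le1,\\
 t^{-1/2}e^{-\kappa d},&t>1,
 \end{cases}
\]
where $\kappa>0$ is a sufficiently small absolute constant. Lemma~\ref{lem:early} gives
\begin{equation}\label{eq:eps}
 \min\{t^3,1\}\,(a+b)^{d-2}\min\{1,3db\}\le C\varepsilon(t),
 \qquad 0<t\le n/10 .
\end{equation}

\begin{lemma}\label{lem:main}
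Put $\gamma=q(1)-q(2)$. For $0<t\le n/10$,
\[
 \sum_{v\in S}W(v)\ge Z_Q(t)+2\gamma b^{d-1}\delta+\gamma^2b^{d-2}X-C\delta\,\varepsilon(t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:long}, Lemmas~\ref{lem:early} and~\ref{lem:runs}(a), and \eqref{eq:eps}, replacing $W(v)$ by $\prod_iw_i(v)$ changes the sum by at most $C\delta\varepsilon(t)$. Since $|S|=n^d$, we may relabel the axes so that the last coordinate takes at least $n$ values on $S$. Expand
\begin{equation}\label{eq:expand}
 \sum_v\prod_iw_i(v)
 =\sum_Jb^{d-|J|}\sum_{\epsilon\in\{\pm\}^J}\ \sum_{J\text{-sections }\Sigma}\ \sum_{v\in\Sigma}\ \prod_{i\in J}q\bigl(x_i^{\epsilon_i}(v)\bigr).
\end{equation}

\emph{Replacing positions by ranks.} Fix $J$, $\epsilon$, and $\Sigma$. For $i\in J$, let $\Sigma_i(v)$ consist of the points of $\Sigma$ that agree with $v$ in all coordinates after the $i$th. List the distinct $i$th coordinates on $\Sigma_i(v)$, starting from the end $\epsilon_i$, and let $\rho_i(v)$ be the rank of $v_i$ in this list. The $i$-run through $v$ lies in $\Sigma_i(v)$, so $x_i^{\epsilon_i}(v)\le\rho_i(v)$. Replacing positions by ranks can therefore only decrease \eqref{eq:expand}.

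Two kinds of term decrease by a definite amount. When $|J|=1$, there are $2g$ run ends facing a gap. Each has position $1$ and rank at least $2$. When $|J|=2$, there are $X$ corners whose rank vector is not $(1,1)$, although both positions equal $1$. The total decrease is thus at least
\begin{equation}\label{eq:rankgain}
 2\gamma b^{d-1}g+\gamma^2b^{d-2}X .
\end{equation}

\emph{The sum over all rank vectors.} The map $v\mapsto(\rho_i(v))_{i\in J}$ is injective on $\Sigma$. If it attained every vector of positive integers, the inner sum would equal $(a/2)^{|J|}$. The whole expression would then be
\begin{equation}\label{eq:ideal}
 \sum_Ja^{|J|}b^{d-|J|}\pi_J\ge(nb+a)^d+ab^{d-1}(\delta-g),
\end{equation}
by \eqref{eq:LW} and \eqref{eq:gaps}. Since $a\ge2\gamma$ and $Z_Q=(nb+a)^d$, the bounds \eqref{eq:rankgain} and \eqref{eq:ideal} supply the three main terms.

\emph{The unattained vectors.} Read an unattained vector from its largest index downward. At some index $i\in J$, the entries already read specify a set $\Sigma'=\Sigma_i(v)$ with only $m$ distinct $i$th coordinates, while the $i$th entry exceeds $m$. Put $\bar q(m)=\sum_{x>m}q(x)$. The vectors that fail at $\Sigma'$ have total weight at most
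\[
 q(1)^{\#\{l\in J:\,l>i\}}\,(a/2)^{\#\{l\in J:\,l<i\}}\,\bar q(m).
\]
Charge this weight to one $i$-run in $\Sigma'$. Its length $\ell$ is at most $m$, so $\bar q(m)\le\bar q(\ell)$.

For fixed $J,\epsilon,i$, the sets $\Sigma'$ are disjoint. Summing over $J$ and $\epsilon$, an $i$-run of length $\ell$ is therefore charged at most
\[
 2\bar q(\ell)\,(b+2q(1))^{d-i}(a+b)^{i-1}.
\]
When $i=d$, the term $J=\{1,\ldots,d\}$ carries no charge, because then $\Sigma'=S$ and $m\ge n$. In that case $(a+b)^{d-1}$ improves to $(a+b)^{d-1}-a^{d-1}$. Every run is thus charged at most $2\bar q(\ell)(a+b)^{d-2}\min\{1,3db\}$.

Finally, $\bar q(\ell)\le\sum_{x\ge2\ell+1}p_t(x)$, and $\bar q(\ell)=0$ for $\ell\ge n$. Use \eqref{eq:tail} for $\ell\le n/2$ and Lemma~\ref{lem:early} for $n/2<\ell<n$. Lemma~\ref{lem:runs}(a) then gives $\sum_{\text{runs}}\bar q(\ell)\le C\delta\min\{t^3,1\}$. By \eqref{eq:eps}, the total charge is at most $C\delta\varepsilon(t)$.
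\end{proof}

\subsection{Coupling with the local boxes}

Attach an independent rate-one Poisson clock to each of the $2d$ vectors $s=\pm e_i$. When clock $s$ rings, the \emph{walk on} a set $A$ moves from $u$ to $u+s$ if $u+s\in A$, and otherwise stays at $u$. Its generator is $-L_A$. On a box, its coordinates are independent.

We will reverse paths together with their rings. A move from $u$ to $u+s$ becomes a move from $u+s$ to $u$, and a blocked ring keeps its label. Every sequence of ring times and labels in $[0,t]$ has density $e^{-2dt}$, so reversal preserves the path measure.

\begin{lemma}\label{lem:coupling}
For $0<t\le n/10$,
\[
 Z_S(t)\ge\sum_{v\in S}W(v)-C\delta\,\varepsilon(t)-CR\,t^3(1+t)^{-c(d-4)}.
\]
\end{lemma}

\begin{proof}
Call $v$ \emph{thin} if more than $d/2$ of its runs have length one. By Lemma~\ref{lem:runs}(a), there are at most $C\delta/d$ thin vertices.

\emph{Thin vertices.} Let $v$ be thin, with $m$ runs of length at least two. The walk may stay at $v$, so $e^{-tL_S}(v,v)\ge e^{-t\deg v}$. Suppose first that $t\le1$. On each of the $m$ runs, $k_i(v)$ exceeds the probability of never moving by at most $Ct^2$. Also $k_i(v)\le e^{-ct}$ by Lemma~\ref{lem:kernel}. Telescoping gives
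\[
 0\le\prod_{\ell_i(v)\ge2}k_i(v)-e^{-t\deg v}\le Cmt^2e^{-cmt}\le C\min\{t,dt^2\}.
\]
The other runs contribute a factor at most $(a+b)^{d/2}\le1$ to $W(v)$. Hence
\[
 W(v)-e^{-tL_S}(v,v)\le C\min\{t,dt^2\}(a+b)^{d/2}\le Cd\,\varepsilon(t).
\]
For $t>1$, simply use $W(v)\le3b(a+b)^{d-1}\le C\varepsilon(t)$. The thin vertices thus lose at most $C\delta\varepsilon(t)$ in total.

\emph{The coupling.} Now let $v$ not be thin, and let $Y$ be the walk on $B(v)$ started at $v$. Call a ring of $s$ at position $u$ \emph{faithful} if $u\in S$ and the conditions $u+s\in S$ and $u+s\in B(v)$ are both true or both false. Until the first unfaithful ring, $Y$ coincides with the walk on $S$.

Let $\beta(v)$ be the probability that $Y_t=v$ and some ring in $[0,t]$ is unfaithful. Put $\theta(v)=W(v)/\prod_ik_i(v)\le1$. Then
\[
 e^{-tL_S}(v,v)\ge\prod_ik_i(v)-\beta(v)\ge W(v)-\theta(v)\beta(v),
\]
so it remains to bound $\sum_v\theta(v)\beta(v)$. Reversal preserves faithfulness. Therefore $\beta(v)$ is at most twice the probability that $Y_t=v$ and the first unfaithful ring occurs by time $t/2$.

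\emph{Finding a mismatch.} Suppose that this first ring has label $s=\pm e_i$ and occurs at $u\in S$, of height $\eta$. If $u+s\in B(v)\setminus S$, then $\phi_s(u)=\eta<\phi_s(v)$. If $u+s\in S\setminus B(v)$, then $\phi_s(v)=\eta<\phi_s(u)$. In both cases an earlier move $y\to y'$, at some time $r\le t/2$, satisfies
\[
 \min\{\phi_s(y),\phi_s(y')\}\le\eta<\max\{\phi_s(y),\phi_s(y')\}.
\]
So $(y,y',s)$ is a mismatch of some depth $m\le\eta-\langle y,s\rangle$, and $y'-y=\pm e_j$ with $j\ne i$. The following events all occur:
\begin{enumerate}
\item[(i)] the walk on $S$ started at $v$ is at $y$ just before time $r$;
\item[(ii)] one of the clocks $\pm e_j$ rings at another time in $[0,t]$, since $Y$ returns to $v$;
\item[(iii)] clock $s$ rings at least $m+1$ times in $(r,t]$, since $Y$ reaches height $\eta$ and then attempts one more step;
\item[(iv)] for each $l\ne i,j$, the $l$th coordinate of the walk on $B(v)$, started from $y$ at time $r$, equals $v_l$ at time $t$.
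\end{enumerate}
For a fixed mismatch, the expected number of rings of clock $y'-y$ in $[0,t/2]$ at which (i)--(iv) hold is the integral over $r$ of the probability of (i)--(iv). Here (iv) has probability zero if $y\notin B(v)$. The event (iii), the event (iv), and the pair (i)--(ii) depend on disjoint parts of the clocks, so they are independent.

\emph{Summation.} The product of $\theta(v)$ and the probability of (iv) is at most the product over $l\ne i,j$ of
\begin{equation}\label{eq:onefactor}
 \frac{\min\{w_l(v),k_l(v)\}}{k_l(v)}\;k_{t-r}^{\ell_l(v)}(y_l,v_l),
\end{equation}
where $y_l$ and $v_l$ are read as positions in the run. Each factor is at most $1$. Suppose that $\ell_l(v)\ge2$. Since $t-r\ge t/2$, Lemma~\ref{lem:kernel} bounds the factor by $(3+e^{-2t})/4$. For $t\ge1$, the same lemma shows that the last kernel in \eqref{eq:onefactor} is at most $Ck_l(v)$, so the factor is also at most $Cb\le Ct^{-1/2}$. These two bounds together show that it is at most $(1+t)^{-c}$. At least $d/2-2$ indices $l$ have $\ell_l(v)\ge2$. The product is therefore at most $(1+t)^{-c(d-4)}$, uniformly in $v$.

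Next, sum the probability of (i)--(ii) over all $v\in S$. Reversing the path before time $r$ turns this sum into a probability for one walk started at $y$, and bounds it by $2r+2(t-r)=2t$. The probabilities of (iii), summed over $m\ge0$, total at most $t$. By \eqref{eq:mismatch},
\[
 \sum_{v\text{ not thin}}\theta(v)\beta(v)
 \le2\cdot4R\cdot\frac t2\cdot2t\cdot t\cdot(1+t)^{-c(d-4)}.\qedhere
\]
\end{proof}

\subsection{Late times and the determinant comparison}

Write $D=d+\mu$. After time $n/10$, the heat kernel of the cube is so small that a direct comparison suffices.

\begin{lemma}\label{lem:late}
If $\delta\ge1$ and $D$ exceeds a suitable absolute constant, then
\[
 \int_{n/10}^\infty e^{-\mu t}\bigl(Z_S(t)-Z_Q(t)\bigr)\frac{dt}t\ge-CD^{-3}(R+\delta).
\]
\end{lemma}

\begin{proof}
Take $U$ and $Q'$ from Lemma~\ref{lem:stability}, and let $F=Q'\setminus U$. A vertex of $U$ has the same neighbors in $S$ as in $Q'$. Hence $Z_Q-Z_S$ is at most the mass of the closed paths of duration $t$ in $Q'$ that meet $F$.

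Such a path either starts in $F$ or jumps into $F$. Closed paths with a marked jump $u'\to u$ have total mass $t\,e^{-tL_{Q'}}(u,u')$. For $t\ge n/10$, Lemma~\ref{lem:kernel} gives $k_t^n\le n^{-c}$, and also $e^{-\mu t}\le n^{-c\mu}$. Therefore
\[
 e^{-\mu t}\bigl(Z_Q(t)-Z_S(t)\bigr)\le|F|\,(1+2dt)\,n^{-cD}.
\]
The interval $n/10\le t\le n^2D$ thus loses at most $CD^2n^{5-cD}(R+\delta)$. For large $D$, this is at most $CD^{-3}(R+\delta)$, uniformly in $n\ge2$.

For $t\ge n^2D$, use $Z_S\ge1$ and
\[
 Z_Q(t)\le\Bigl(1+\sum_{j\ge1}e^{-4j^2t/n^2}\Bigr)^d\le1+Cd\,e^{-4t/n^2}.
\]
This range loses at most $Cde^{-4D}\le CD^{-3}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By \eqref{eq:gaps} and Lemma~\ref{lem:runs}(b), $\delta\ge1$. Assume that $D$ is large. Insert Lemmas~\ref{lem:main} and~\ref{lem:coupling} into \eqref{eq:frullani} for $t\le n/10$, and use Lemma~\ref{lem:late} afterward.

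The two gain terms are nonnegative, so we may restrict them to $t\le1/5$. There $b\ge e^{-2t}$ and $\gamma\ge p_t(1)-p_t(3)\ge t(1-3t)$. Hence
\[
 \int_0^{1/5}2\gamma b^{d-1}e^{-\mu t}\frac{dt}t\ge\frac2{2d+\mu}-\frac C{D^2},
 \qquad
 \int_0^{1/5}\gamma^2b^{d-2}e^{-\mu t}\frac{dt}t\ge\frac c{D^2}.
\]
For the errors, we have
\[
 \int_0^\infty\varepsilon(t)e^{-\mu t}\frac{dt}t\le\frac C{D^{3/2}},
 \qquad
 \int_0^\infty t^2(1+t)^{-c(d-4)}e^{-\mu t}\dd t\le\frac C{D^3}.
\]
In the first integral, the part $t\le1$ is $O(d^{-3/2})$ when $\mu\le d$ and $O(\mu^{-2})$ when $\mu\ge d$. The part $t>1$ is $O(e^{-cD})$. For the second integral, use $e^{-\mu t}\le(1+t)^{-\mu}$.

Altogether,
\[
 \log\frac{\Det_\mu(Q)}{\Det_\mu(S)}
 \ge\left(\frac2{2d+\mu}-\frac C{D^{3/2}}\right)\delta+\frac{cX}{D^2}-\frac{CR}{D^3}.
\]
Substitute $R\le X+4d\delta$ from Lemma~\ref{lem:runs}(c). The coefficient of $X$ is nonnegative for large $D$, and the new loss $Cd\delta/D^3$ is absorbed in $C\delta/D^{3/2}$. Since $2d+\mu\le2D$, the theorem follows for a sufficiently large $K$.
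\end{proof}

\section{Sharp Quantitative Balancing for Boxes}\label{sec:box}

Following~\cite{Zproduct}, put $\sigma(\mathbf n)=\sum_i\prod_{j\ne i}n_j$. At equal volume, $\sigma(\mathbf n)-\sigma(\mathbf m)=|E(P_{\mathbf m})|-|E(P_{\mathbf n})|$.

Let $\Lambda_k$ be a sum of $k$ independent copies of $2-2\cos\Theta$, with $\Theta$ uniform on $[0,\pi]$. Then $p_t(0)^k=\E e^{-t\Lambda_k}$. Define
\[
 c_d(\mu)=\int_0^\infty e^{-\mu t}a\,p_t(0)^{d-1}\frac{dt}t
 =\frac12\,\E\log\left(1+\frac4{\mu+\Lambda_{d-1}}\right).
\]
For example, $c_2(0)=\arsinh(1)$ and $c_3(0)\approx0.44$.

\begin{theorem}[Sharp balancing]\label{thm:box}
Let $d\ge2$ and $\mu\ge0$. If the positive integer $d$-tuple $\mathbf n$ log-majorizes $\mathbf m$, then
\[
 \log\frac{\Det_\mu(P_{\mathbf m})}{\Det_\mu(P_{\mathbf n})}
 \ge c_d(\mu)\bigl(\sigma(\mathbf n)-\sigma(\mathbf m)\bigr).
\]
Consequently, for every finite connected graph $H$,
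\[
 \log\frac{\tau(H\square P_{\mathbf m})}{\tau(H\square P_{\mathbf n})}
 \ge\bigl(\sigma(\mathbf n)-\sigma(\mathbf m)\bigr)\sum_{\mu\in\Spec L_H}c_d(\mu).
\]
Both coefficients are optimal, even when $P_{\mathbf m}$ is required to be a cube.
\end{theorem}

Laplace's method at $t=0$ gives $c_d(\mu)\sim2/(2d+\mu)$ as $d+\mu\to\infty$. The optimality statement therefore shows that the coefficient in Theorem~\ref{thm:cube} is asymptotically best possible.

\subsection{A two-factor inequality}

Fix $t>0$ and write $p=p_t(0)$. For real $x>0$, set
\[
 r(x)=2x\sum_{m\ge1}p_t(2mx),\qquad u(x)=px+r(x),\qquad h(x)=a+u(x).
\]
We use two known facts. By~\cite[Lemmas~3.5 and~3.6]{Zproduct}, $h(n)=Z_{P_n}(t)$ at positive integers, and both $\log u$ and $\log h$ are convex functions of $\log x$. By~\cite{HW}, $p_t(\nu)/p$ is a probability mixture of the functions $e^{-s\nu^2}$ with $s>0$.

\begin{lemma}\label{lem:pair}
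Let $x\ge y\ge1$ vary with $xy$ fixed. Then
\[
 h(x)h(y)-ap(x+y)-\tfrac12\bigl(r(x)+r(y)\bigr)
\]
is nondecreasing in $x/y$.
\end{lemma}

\begin{proof}
We first show that $u$ is nondecreasing and $r$ is nonincreasing. By the Gaussian mixture and scaling, it suffices to consider the two sides of Poisson's formula
\[
 x+2x\sum_{m\ge1}e^{-m^2x^2}=\sqrt\pi\sum_{m\in\Z}e^{-\pi^2m^2/x^2}.
\]
The right side increases, which gives the claim for $u$. For $x^2\ge1/2$, each term $xe^{-m^2x^2}$ decreases. For $x^2\le1/2$, the right side has derivative $4\pi^{5/2}x^{-3}\sum_{m\ge1}m^2e^{-\pi^2m^2/x^2}<1$. This gives the claim for $r$.

Put $\vartheta(x)=xu'(x)/u(x)$. It is nondecreasing by log-convexity, and at most $1$ because $u(x)/x$ is nonincreasing. Apply the operator $\partial=x\partial_x-y\partial_y$. Since $0\le u(x)-u(y)\le p(x-y)$,
\begin{align*}
 \partial\bigl[r(x)+r(y)\bigr]
 &=u(y)\bigl(\vartheta(x)-\vartheta(y)\bigr)+\vartheta(x)\bigl(u(x)-u(y)\bigr)-p(x-y)\\
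 &\le u(y)\bigl(\vartheta(x)-\vartheta(y)\bigr).
\end{align*}
Moreover, $u(x)\ge u(1)=1-a\ge\frac12e^{-4t}$. Hence
\[
 \partial\bigl[u(x)u(y)\bigr]=u(x)u(y)\bigl(\vartheta(x)-\vartheta(y)\bigr)
 \ge\tfrac12e^{-4t}\,\partial\bigl[r(x)+r(y)\bigr].
\]
The expression in the lemma equals $a^2+u(x)u(y)-\frac12e^{-4t}(r(x)+r(y))$, so the result follows.
\end{proof}

\subsection{Integration and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By \eqref{eq:factor} and continuity, it suffices to prove the first inequality for $\mu>0$. Up to permutations, $\mathbf m$ is obtained from $\mathbf n$ by finitely many moves, each bringing two real coordinates closer while keeping their product fixed~\cite[Lemma~2.B.1]{MOA}. All coordinates remain at least $1$.

Consider one move, acting on coordinates $x,y$, and let $M$ be the product of the other coordinates. Let $\Delta$ denote the value before the move minus the value after it. Then $\Delta\sigma=M\Delta(x+y)$. Log-convexity gives $\Delta[h(x)h(y)]\ge0$, and each other coordinate satisfies $h(x_l)\ge px_l$. By Lemma~\ref{lem:pair},
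\begin{equation}\label{eq:move}
 \Delta\prod_lh(x_l)\ge ap^{d-1}\Delta\sigma+\tfrac12Mp^{d-2}\Delta\bigl[r(x)+r(y)\bigr].
\end{equation}

The last term may be negative at a given time, but its integral is not. For $\lambda=2\cosh z-2$ with $z>0$, the standard transform $\int_0^\infty e^{-\lambda t}p_t(\nu)\dd t/t=e^{-\nu z}/\nu$ gives
\[
 \int_0^\infty e^{-\lambda t}r(x)\frac{dt}t=-\log(1-e^{-2xz}).
\]
This is convex in $\log x$, because $s/(e^s-1)$ decreases in $s$. Average over $\lambda=\mu+\Lambda_{d-2}$. It follows that the last term of \eqref{eq:move} has a nonnegative integral against $e^{-\mu t}\dd t/t$. Summing over the moves and applying \eqref{eq:frullani} proves the inequality.

For optimality, fix $\mu\ge0$ and take $\mathbf n=(k,4k,2k,\ldots,2k)$ and $\mathbf m=(2k,\ldots,2k)$. Then $\sigma(\mathbf n)-\sigma(\mathbf m)=k(2k)^{d-2}$. For $t\ge k^2$, both heat traces are $1+O_d(e^{-t/(4k^2)})$, so this range contributes $O_d(1)$ to \eqref{eq:frullani}.

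For $t\le k^2$, we have $pk\ge c$. Write $h(x)=px+f(x)$. Then $0\le f(x)\le f(1)=1-p\le\min\{2t,1\}$ for $x\ge1$, and $f(x)\to a$ as $x\to\infty$. The difference of the traces is
\[
 \Bigl(pk\bigl[f(4k)+4f(k)-4f(2k)\bigr]+f(k)f(4k)-f(2k)^2\Bigr)h(2k)^{d-2}.
\]
After division by $k(2k)^{d-2}$, it is $O_d(\min\{t,1\}p^{d-1})$ and converges to $ap^{d-1}$. By dominated convergence, the gain divided by $\sigma(\mathbf n)-\sigma(\mathbf m)$ tends to $c_d(\mu)$. The same sequence works for every $\mu$, so the coefficient for $H$ is optimal as well.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

\paragraph{The remaining dimensions.}
Zhang's conjecture remains open for $3\le d\le K$. In those dimensions, Theorem~\ref{thm:cube} gives the comparison only after a large spectral shift, and Theorem~\ref{thm:box} gives it only for boxes. Our proof needs the gain of order $D^{-2}$ per surplus corner to exceed the loss of order $D^{-3}$ per reentrant square. It also needs the loss in Lemma~\ref{lem:coupling} to be integrable in time. Tracking constants would make $K$ explicit, but we do not expect this coupling to reach $d=3$.

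\paragraph{Other volumes.}
In the plane, every maximizer has the largest possible number of edges, whatever its cardinality~\cite{Zplanar}. Corollary~\ref{cor:cube} gives the same conclusion in high dimension at perfect-power volumes. We do not know whether it holds at other volumes, where corner terms may compete with a small edge deficit.

\end{document}
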